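\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{SoV}{Separation of variables theorem}
\newtheorem*{HomLemma}{Homology lemma}
\newtheorem*{VanLemma}{Vanishing cycle lemma}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{\bf Separation of Variables on Orbits in Loop Algebras\\ of Arbitrary Simple Type}
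\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Variables of separation are constructed on generic coadjoint orbits in the loop algebra of any complex simple Lie algebra, for a whole family of compatible Lie-Poisson brackets. They are points of a spectral curve, and the Lax matrix is recovered from the curve and the points by solving linear equations. It is then proven that, for Lax matrices of degree at least two, Sklyanin's functions $\cA$ and $\cB$ can be chosen rational in the dynamic variables if and only if the algebra is $\mathfrak{sl}(n)$. The curves of separation in this statement are arbitrary.
\end{abstract}

\section{Introduction}
Bernatska \cite{Bern}, following Bernatska and Holod \cite{BernHol}, separated variables on two types of generic orbits in the $\mathfrak{sl}(4)$ loop algebra. The answer has Sklyanin's form $\cB(\lambda_k)=0$, $w_k=\cA(\lambda_k)$, where the coefficients of $\cA$ and $\cB$ are rational in the dynamic variables. Such functions are known for every $\mathfrak{sl}(n)$ \cite{AHH,Gekhtman,Scott}. In 1992 Sklyanin asked whether the construction extends to the other simple Lie algebras \cite[Sect.~6]{Sklyanin}.

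We treat this question for generic orbits with linear brackets. Theorem~\ref{T1} gives algebraic variables of separation, with the three properties established in \cite{Bern}, for all simple Lie algebras, including the exceptional ones. Theorem~\ref{T2} is the main result. It shows that outside the series $\mathfrak{sl}(n)$, for Lax matrices of degree $N\geqslant2$, no rational $\cA$ and $\cB$ exist, so the passage to algebraic functions is unavoidable. Earlier work is discussed in Section~\ref{S:known}.

\section{Preliminaries}
Let $\g=\n_-\oplus\h\oplus\n$ be a complex simple Lie algebra of rank $r$, with roots $\Delta$, positive roots $\Delta_+$ and Weyl group $W$. Let $G$ be a connected matrix group with Lie algebra $\g$. An invariant form $(\cdot,\cdot)$ identifies $\h$ with $\h^*$. We scale it so that the numbers $(\alpha,\alpha)$ are rational, and equal to $2$ if $\g$ is simply laced. We put $\alpha^\vee=2\alpha/(\alpha,\alpha)$ and denote the rational span of the roots by $\h_\QQ$.

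Let $I=(I_1,\dots,I_r)$ be basic invariant polynomials, of degrees $d_j\geqslant2$. Recall that $I$ identifies $\h/W$ with $\CC^r$, that $\sum(d_j-1)=|\Delta_+|$, and that the gradients $\nabla I_j(x)$ form a basis of $\h$ for regular $x\in\h$. The word \emph{generic} means outside a proper algebraic subset.

Fix $N\geqslant1$ and a regular element $\Lambda\in\h$, and put
$$d=N|\Delta_+|.$$
Let $\cI$ be the affine space of tuples $b=(b_1,\dots,b_r)$ of polynomials
$$b_j(\lambda)=I_j(\Lambda)\lambda^{Nd_j}+\text{lower terms}.$$
The \emph{cameral curve} $X_b$ is the completion of $\{(\lambda,x)\in\CC\times\h: I(x)=b(\lambda)\}$. It is a $W$-cover of the $\lambda$-sphere, unramified at infinity. We denote by $\infty_\Lambda$ its point where $x\sim\Lambda\lambda^N$. The branch points are zeros of the polynomial $D_b(\lambda)=\prod_{\alpha\in\Delta}(\alpha,x)$. Let $U\subset\cI$ be the set where all zeros of $D_b$ are simple. For $b\in U$ the curve $X_b$ is smooth.

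Fix also a nonzero $\mu\in\h$ which, as a matrix, has integer eigenvalues. The function $w=(\mu,x)$ on $X_b$ satisfies the equation of the \emph{spectral curve}
\begin{equation}\label{curve}
P(w,\lambda)\equiv\prod_{\nu\in W\mu}\bigl(w-(\nu,x)\bigr)=0,
\end{equation}
whose coefficients are polynomials in $b_1(\lambda),\dots,b_r(\lambda)$.

\section{Orbits of the loop algebra as phase spaces}
Let $\cM$ be the space of Lax matrices
$$L(\lambda)=\Lambda\lambda^N+\sum_{m=0}^{N-1}L^{(m)}\lambda^m,\qquad L^{(m)}\in\g,$$
and put $L_\xi=(L,\xi)$ for $\xi\in\g$. Every nonzero polynomial $a$ of degree at most $N$ defines a Lie-Poisson bracket
\begin{equation}\label{bracket}
\{L_\xi(u),L_\eta(v)\}=\frac{a(v)L_{[\xi,\eta]}(u)-a(u)L_{[\xi,\eta]}(v)}{u-v}.
\end{equation}
The first and second brackets of \cite{Bern} correspond to $a=1$ and $a=-\lambda^N$. If $a$ has $N$ simple zeros, one obtains the Gaudin model in an external field. The Hamiltonian vector field of $F$ is $\zeta_F=\{\cdot,F\}$, and the relation $\{q,p\}=1$ corresponds to the symplectic form $dp\wedge dq$.

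The invariants define a map $I:\cM\to\cI$. Consider the $d$-dimensional vector space
$$\cQ=\{(aq_1,\dots,aq_r):\ q_j\in\CC[\lambda],\ \deg q_j<N(d_j-1)\},$$
and denote by $\cI_c\subset\cI$ the coset with class $c\in\cI/\cQ$. We use the following standard result of the Kostant-Adler scheme \cite{RS}.

\begin{proposition}
For generic $c$ the manifold $\cO=I^{-1}(\cI_c)$ is a connected symplectic leaf of \eqref{bracket} of dimension $2d$. Affine coordinates $h_1,\dots,h_d$ on $\cI_c$ are in involution on $\cO$.
\end{proposition}

Indeed, the partial fraction expansion of $L/a$ presents $\cO$ as a product of regular coadjoint orbits, attached to the zeros of $a$ and to infinity. We call $\cO$ a \emph{generic orbit}. Its symplectic form is denoted by $\omega$, and the level set $I^{-1}(b)$ by $\cO_b$.

Let $f$ be the sum of the negative simple root vectors. Let $\cK\subset\cM$ consist of the matrices $\Lambda\lambda^N+f+\sum_{m<N}K^{(m)}\lambda^m$ with $K^{(m)}\in\h\oplus\n$. For $N=1$ this is Kostant's Hessenberg variety \cite{Kostant09}.

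\begin{proposition}\label{P:section}
The map $I:\cK\to\cI$ is an isomorphism. Its inverse $b\mapsto K_b$ maps $\cI_c$ onto a Lagrangian submanifold of $\cO$.
\end{proposition}
\begin{proof}
Let $\check\rho\in\h$ pair to $1$ with all simple roots. The action $K(\lambda)\mapsto t^N\Ad(t^{N\check\rho})K(\lambda/t)$ of $\CC^*$ on $\cK$ fixes $K^0=\Lambda\lambda^N+f$ and has positive weights. The map $I$ intertwines it with $b_j(\lambda)\mapsto t^{Nd_j}b_j(\lambda/t)$, which also has positive weights. Both spaces have dimension $N\sum d_j$. A weighted homogeneous map with invertible linear part is triangular and hence invertible. So it suffices to show that $dI$ is injective at $K^0$.

By Kostant's theorem \cite{Kostant78}, $I:f+\h+\n\to\CC^r$ is a trivial principal bundle for the adjoint action of $\exp\n$. A vector in the kernel therefore equals $[K^0,\xi]$ with $\xi\in\n[\lambda]$. Its degree is less than $N$ and $\ad\Lambda$ is invertible on $\n$, so $\xi=0$.

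The equations of $\cK$ fix the $d$ coefficients of the functions $L_\xi$, $\xi\in\n$. Their brackets vanish on $\cK$ by \eqref{bracket}, because $(f,[\n,\n])=0$. Since $\cK$ is transversal to $\cO$, the intersection $\cK\cap\cO$ is coisotropic of dimension $d$.
\end{proof}

Next we look at the most degenerate curves. Call an $\h$-valued polynomial $x_*\in\cM$ \emph{simple} if the $d$ zeros $\ell_1,\dots,\ell_d$ of the polynomials $(\alpha,x_*(\lambda))$, $\alpha\in\Delta_+$, are distinct. Let $\alpha_i$ be the root corresponding to $\ell_i$. Each positive root occurs $N$ times among $\alpha_1,\dots,\alpha_d$.

Near the image of $x_*(\ell_i)$ the function $(\alpha_i,x)^2$ is holomorphic on $\h/W$. For $b$ close to $b_*=I(x_*)$, its composition with $b(\lambda)$ has a nondegenerate critical point near $\ell_i$. Let $\tau_i(b)$ be the critical value. Near $b_*$ the set $U$ is given by $\tau_1\cdots\tau_d\neq0$.

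\begin{proposition}\label{P:nodes}
For generic $c$ there is a simple $x_*$ with $b_*\in\cI_c$ such that $\tau_1,\dots,\tau_d$ are local coordinates on $\cI_c$. For $b\in U\cap\cI_c$ the curve $X_b$ is connected, and the functions $\partial w/\partial h_1,\dots,\partial w/\partial h_d$, computed at fixed $\lambda$, are linearly independent on it.
\end{proposition}
\begin{proof}
For generic $c$ the condition $I(x_*)\in\cI_c$ prescribes jets of $x_*$ at the zeros of $a$ and at infinity, up to a finite choice. Interpolation then gives $x_*$. Both $x_*$ and $c$ depend on $Nr$ parameters, so we may assume that $x_*$ is simple and all $a(\ell_i)\neq0$.

For $\alpha\in\Delta_+$ and a polynomial $q$ of degree less than $N$ put
$$\dot b_j=a\,q\,\frac{(\alpha,\nabla I_j(x_*))}{(\alpha,x_*)}.$$
The fraction is a polynomial in $x_*$ of degree $d_j-2$, so $\dot b\in\cQ$. The corresponding variation of $(\alpha_i,x)^2$ is $2aq\,(\alpha_i,\alpha)(\alpha_i,x_*)/(\alpha,x_*)$. Thus $\dot\tau_i=2(\alpha,\alpha)a(\ell_i)q(\ell_i)$ if $\alpha_i=\alpha$, and $\dot\tau_i=0$ otherwise. This proves the first assertion.

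When $\tau_i\neq0$, the point $\ell_i$ splits into two branch points whose monodromy is the reflection in $\alpha_i$. These reflections generate $W$, so $X_b$ is connected near $b_*$ and hence for all $b\in U$. Finally, if a variation $(\mu,\dot x)$ vanishes on $X_b$, then so does $(\nu,\dot x)$ for every $\nu\in W\mu$. Hence $\dot x=0$ and $\dot b=0$.
\end{proof}

\section{Separation of variables on $\cO$}
Let $L\in\cO_b$ and let $p=(\lambda,x)\in X_b$ be unramified. Define
$$Y(p)=\sum_j y_j(x)\nabla I_j\bigl(L(\lambda)\bigr),\qquad\text{where}\quad \mu=\sum_j y_j(x)\nabla I_j(x).$$
If $L(\lambda)=TxT^{-1}$, then $Y=T\mu T^{-1}$. So $Y$ commutes with $L(\lambda)$ and is the gradient of $w$ with respect to $L(\lambda)$. It is holomorphic at $\infty_\Lambda$, with value $\mu$. From \eqref{bracket} we find
\begin{equation}\label{Lax}
\{L(u),w(v)\}=\frac{a(v)}{u-v}\,[Y(v),L(u)].
\end{equation}

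Take unramified points $p_1,\dots,p_n\in X_b$ over distinct finite points $\lambda_1,\dots,\lambda_n$, and put $\cB(\lambda)=\prod(\lambda-\lambda_k)$. We look for a rational matrix function $g(\lambda)$, with no finite poles other than the $\lambda_k$, such that
\begin{equation}\label{linear}
\cB^{-Y}g\ \text{ is holomorphic at }p_1,\dots,p_n,\qquad \cB^{-Y}g\to1\ \text{ at }\infty_\Lambda.
\end{equation}
Here $\cB^{-Y}=\sum_m\cB^{-m}\Pi_m$, where $\Pi_m$ is the spectral projector of $Y$ for the eigenvalue $m\in\ZZ$. The conditions bound the orders of all poles of $g$. Hence \eqref{linear} is a finite system of linear equations, with coefficients rational in $(L,p_1,\dots,p_n)$.

\begin{proposition}\label{P:dress}
Let $L$ range over $\cO$, or over $\cK\cap\cO$. For generic $(L,p_1,\dots,p_n)$ the system \eqref{linear} has a unique solution. This solution is $G$-valued and rational in the data, and $g^{-1}Lg\in\cO_b$.

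If the $p_k$ are close to $\infty_\Lambda$, then $g^{-1}Lg$ is the image of $L$ under the time one flow of a Hamiltonian $F(h;\lambda_1,\dots,\lambda_n)$ such that
\begin{equation}\label{spectrality}
\frac{\partial F}{\partial\lambda_k}=\frac{w(p_k)}{a(\lambda_k)}-\psi(\lambda_k),
\end{equation}
where the polynomial $\psi$ does not depend on $h$.
\end{proposition}
\begin{proof}
Let $L$ vary in a small open set. Choose $R$ so that the zeros of $a$ and $D_b$ lie in $|\lambda|<R$. For $|\lambda|\geqslant R$ take $w$ and $Y$ on the sheet through $\infty_\Lambda$, and let the $p_k$ lie on this sheet with $|\lambda_k|\gg R$. Choose a branch $\varphi=\log\cB$ in the disc and put
$$F=\frac1{2\pi i}\oint_{|\lambda|=R}\varphi\,w\,\frac{d\lambda}{a}.$$
Since $\partial\varphi/\partial\lambda_k=(\lambda_k-\lambda)^{-1}$, we get \eqref{spectrality} with $\psi$ the polynomial part of $w/a$ at infinity. A variation $\dot b\in\cQ$ gives $\dot x/a=O(\lambda^{-1})$, so $\psi$ does not depend on $h$.

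By \eqref{Lax} the flow of $F$ is $\dot L=[L,(\varphi Y)_+]$, where $(\cdot)_+$ keeps the nonnegative powers of $\lambda$. It is solved by factorization on the circle:
$$e^{t\varphi Y}=g_+g_-,\qquad L(t)=g_+^{-1}Lg_+=g_-Lg_-^{-1}.$$
Here $g_+$ and $g_-$ are $G$-valued and holomorphic inside and outside the circle, respectively, and $g_-(\infty)=1$. To see this, note that the two expressions for $L(t)$ show that $L(t)\in\cO_b$. Differentiating the factorization gives $\varphi Y(t)=g_+^{-1}\dot g_++\dot g_-g_-^{-1}$, whence $g_+^{-1}\dot g_+=(\varphi Y(t))_+$. The factorization exists for $0\leqslant t\leqslant1$, because $e^{t(\varphi-\varphi(0))Y}$ is close to $1$ and $e^{t\varphi(0)Y}$ is holomorphic outside the circle, including infinity.

At $t=1$ the function $g=g_+$ continues outside the circle as $\cB^Yg_-^{-1}$. It is therefore rational and satisfies \eqref{linear}. If $g'$ is any matrix solution, then $g^{-1}g'$ is entire and tends to $1$, so $g'=g$.

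This proves the claims on a set of data that is open in the usual topology. The variety of all data is irreducible, since $X_b$ is connected. Hence the ranks of the linear system and of its augmented matrix take their generic values somewhere on this set. Cramer's rule gives a unique rational solution for generic data. The relations $g\in G$ and $g^{-1}Lg\in\cO_b$ persist by analytic continuation.
\end{proof}

Let $Z$ be the irreducible $2d$-dimensional variety of tuples $(b,p_1,\dots,p_d)$ with $b\in U\cap\cI_c$ and $p_k\in X_b$. Solving \eqref{linear} for the matrix $K_b$, we obtain a rational map
\begin{equation}\label{Psi}
\Psi:Z\dashrightarrow\cO,\qquad \Psi(b,p_1,\dots,p_d)=g^{-1}K_b\,g.
\end{equation}
The variables of separation will be $\lambda_k=\lambda(p_k)$ and $w_k=w(p_k)$. The polynomial $a$ does not enter \eqref{linear} or \eqref{Psi}, so the same variables serve all the brackets.

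\subsection{Relation to earlier work}\label{S:known}
For $\mathfrak{sl}(n)$ the variables of separation are the poles of a normalized eigenvector \cite{AHH,Gekhtman,Scott,Sklyanin}, and \cite{Bern,BernHol} derive them from the orbit equations. Hurtubise \cite{Hurtubise} surveys the underlying geometry of Jacobians and the families of compatible brackets. The recent constructions by Hecke modifications \cite{ChoiXu,DDX} also concern type $A$.

For other algebras the Liouville tori are generalized Prym varieties, whose symplectic geometry was described by Hurtubise and Markman \cite{HM}. This geometry leads one to expect a finite-valued separation. For Hitchin systems of classical type, Borisova and Sheinman \cite{BS,Sheinman} take points of the spectral curve as phase coordinates, and \cite{Sheinman} stresses the difficulty of inverting the Abel-Prym map. An eight-valued separation of the Clebsch system was found in \cite{FMS}. Theorem~\ref{T1} adds an explicit map to the Lax matrix, uniform in $\g$, with a proof that it is canonical.

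The tools behind \eqref{Psi} are known. The factorization method is described in \cite{RS}. Formula \eqref{spectrality} is the spectrality property of B\"acklund transformations \cite{KS,KV}. The idea of separating variables by a chain of such transformations comes from \cite{KMS}.

The link between separation and the question whether a Prym variety is isogenous to a Jacobian is pointed out by Enolski and Fedorov \cite{EF}. We know of no earlier statement like Theorem~\ref{T2}. Its proof borrows the idea of distinguishing abelian varieties from Jacobians by the lattices of their degenerations, see \cite{FS,Gwena}. The inequality used at the end is the positivity of conorms in the sense of Conway and Sloane \cite{CS}.

\subsection{Algorithm of calculation for the classical algebras}
Let $G$ be $SO(m)$ or $Sp(2n)$ with $(\xi,\eta)=\frac12\Tr\xi\eta$, and let $\mu$ have eigenvalues $1,-1,0,\dots,0$. Then \eqref{curve} is the characteristic equation of $L$, divided by $w$ when $m$ is odd. Given the pairs $(\lambda_k,w_k)$, one first finds $b\in\cI_c$ from the equations $P(w_k,\lambda_k)=0$. Then one finds $K_b$ from the triangular system of Proposition~\ref{P:section}. Finally one solves \eqref{linear} with
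$$\cB^{-Y}=1+(\cB^{-1}-1)\Pi(w)+(\cB-1)\Pi(-w),\qquad \Pi(w)=\frac{\adj(w-K_b)}{\partial_w\det(w-K_b)},$$
and obtains $L=g^{-1}K_bg$.

\section{Separation of variables theorems}
\begin{SoV}\label{T1}
Let $\g$ be any simple Lie algebra, $N\geqslant1$, and $\cO$ a generic orbit of the bracket \eqref{bracket}. The map \eqref{Psi} is dominant and generically finite, so $\lambda_k$, $w_k$, $k=1,\dots,d$, are algebraic functions on $\cO$. Moreover:
\begin{enumerate}
\item[\textup{(i)}] each pair $(\lambda_k,w_k)$ lies on the spectral curve \eqref{curve} of $L$;
\item[\textup{(ii)}] these functions are local coordinates at a generic point, and
$$\{\lambda_k,\lambda_l\}=0,\qquad\{\lambda_k,w_l\}=a(\lambda_k)\delta_{kl},\qquad\{w_k,w_l\}=0;$$
\item[\textup{(iii)}] the form $\Omega=\sum_k w_k\,d\lambda_k/a(\lambda_k)$ is a Liouville form, that is, $d\Omega=\Psi^*\omega$.
\end{enumerate}
\end{SoV}
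\begin{proof}
Assertion (i) holds because $I(g^{-1}K_bg)=b$.

Let $t_i$ be the time of the flow of $h_i$, counted from the Lagrangian section $K_b$. Then $\omega=\sum dh_i\wedge dt_i$. For $p_k$ near $\infty_\Lambda$, Proposition~\ref{P:dress} says that $\Psi$ is given by $t_i=\partial F/\partial h_i$. By the symmetry of second derivatives and by \eqref{spectrality},
\begin{equation}\label{form}
\Psi^*\omega=\sum_{i,k}\frac{\partial^2F}{\partial h_i\partial\lambda_k}\,dh_i\wedge d\lambda_k
=\sum_k d\Bigl(\frac{\partial F}{\partial\lambda_k}\Bigr)\wedge d\lambda_k
=\sum_k\frac{dw_k\wedge d\lambda_k}{a(\lambda_k)}.
\end{equation}
The outer terms are rational forms, so they agree on all of $Z$. This is (iii).

By Proposition~\ref{P:nodes}, $\det\bigl(\partial w(p_k)/\partial h_i\bigr)$ does not vanish identically. So the $(\lambda_k,w_k)$ are coordinates at a generic point of $Z$, and \eqref{form} is nondegenerate there. Hence $\Psi$ is a local isomorphism at such a point. This gives the first assertion and (ii).
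\end{proof}

\subsection*{Existence of rational functions $\cA$ and $\cB$}
A \emph{rational separation} on $\cO$ is a pair of polynomials $\cA(u)$, $\cB(u)$ with the following properties. Their coefficients are rational functions on $\cO$. The polynomial $\cB$ has degree $d$ and generically distinct roots $u_k$. With $v_k=\cA(u_k)$, near a generic point one has
\begin{equation}\label{ratsep}
\omega=\sum_{k=1}^d\rho_k(u_k,v_k)\,dv_k\wedge du_k,\qquad \Phi_k(u_k,v_k;h_1,\dots,h_d)=0,
\end{equation}
for some rational functions $\rho_k$ and nonzero polynomials $\Phi_k$.

A function $\cA$ rational in $u$ can be reduced modulo $\cB$, so both separations in \cite{Bern} are of this kind. We do not require $u$ to be the spectral parameter, nor the curves $\Phi_k=0$ to be spectral curves.

\begin{SoV}\label{T2}
Let $\g$ be simple, $N\geqslant2$, and $\cO$ a generic orbit of the bracket \eqref{bracket}. Then $\cO$ has a rational separation if and only if $\g\cong\mathfrak{sl}(n)$ for some $n$.
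\end{SoV}

\begin{proof}
We first treat $\mathfrak{sl}(n)$. Then we prove two lemmas, and use them to exclude the types $B$, $C$, $F$, $G$ and the types $D$, $E$.

\medskip\noindent\textbf{(i) Type $A$.} This case is known \cite{AHH}. We include an argument that covers every $a$. Take for $\mu$ the first fundamental coweight of $PGL(n)$. The factorization in Proposition~\ref{P:dress} can be carried out in $GL(n)$, with $Y$ replaced by the rank one projector $Y+1/n$. This gives the same $\Psi$ with a polynomial $g$. The map $\Psi$ depends only on $b$ and on the divisor $E=\sum(\lambda_k,w_k)$ on the spectral curve, whose genus is $d-n+1$.

Suppose that generic divisors $E$, $E'$ have the same image. Then $g'g^{-1}$ commutes with $K_b$, so its eigenvalues form a rational function $\phi$ on the spectral curve. By \eqref{linear}, the poles of $\phi$ are bounded by $E$, and $\phi=1$ at the $n$ points at infinity. So $\phi-1$ is a section of a generic line bundle of degree $d-n$, one less than the genus, and must vanish. Hence $g=g'$ and $E=E'$. Thus $E$ is a rational function of $L$, and interpolation gives $\cA$ and $\cB$.

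\medskip\noindent\textbf{(ii) The curves of separation.} For $b\in U$ consider the space of $W$-coinvariants
$$H=H_b=\bigl(H_1(X_b,\QQ)\otimes\h_\QQ\bigr)_W,\qquad
\langle\gamma\otimes y,\gamma'\otimes y'\rangle=\sum_{s\in W}(\gamma\cdot s\gamma')(y,sy').$$
The pairing is skew and nondegenerate. The spaces $H_b$ form a local system on $U$.

\begin{HomLemma}
Suppose $\cO$ has a rational separation. Then over a dense Zariski open set $U'\subset U\cap\cI_c$ there is an algebraic family of smooth compact curves $C_b$, possibly disconnected, such that $H_1(C_b,\QQ)\cong H_b$ as local systems.
\end{HomLemma}

\noindent\emph{Proof of the lemma.} For generic $b$, the map $\Psi:X_b^d\dashrightarrow\cO_b$ is dominant, so $\cO_b$ is irreducible. Let $\overline\cO_b$ be a smooth projective model. We compute its holomorphic 1-forms in two ways, using two standard facts about rational maps of smooth projective varieties. Holomorphic forms pull back to holomorphic forms. For a dominant generically finite map, a rational form whose pullback is holomorphic is itself holomorphic, as one sees by taking the trace.

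For $\dot b\in\cQ$ define a 1-form on $\cO_b$ by $\theta_{\dot b}(\zeta_{h_i})=\dot h_i$. It is the contraction of $\omega$ with any lift of $\dot b$. We claim that every holomorphic form $\theta$ on $\overline\cO_b$ is of this type.

Proposition~\ref{P:dress} with $n=1$ gives a rational map $\overline\cO_b\times X_b\dashrightarrow\overline\cO_b$. The pullback of $\theta$ is a sum of forms on the two factors, so its value on $\partial/\partial\lambda_1$ does not depend on $L$. For $p_1$ near $\infty_\Lambda$, formula \eqref{spectrality} shows that this value is $\theta(\zeta_{w(p_1)})/a(\lambda_1)$, evaluated at $g^{-1}Lg$. The map $L\mapsto g^{-1}Lg$ is open, so $\theta(\zeta_{w(p_1)})$ is constant on $\cO_b$. The differentials of the functions $w(p_1)$ span $T_b^*\cI_c$ by Proposition~\ref{P:nodes}. Thus all $\theta(\zeta_{h_i})$ are constant, as claimed.

By \eqref{form},
$$\Psi^*\theta_{\dot b}=\sum_k(\mu,\xi)(p_k),\qquad \xi=\dot x\,d\lambda/a.$$
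The $\h$-valued form $\xi$ on $X_b$ is $W$-equivariant, so $\theta_{\dot b}$ is holomorphic exactly when $\xi$ is. Every holomorphic equivariant $\xi$ arises in this way. Indeed, the invariant form $(\nabla I_j(x),\xi)$ equals $q_j\,d\lambda$ with a polynomial $q_j$ of degree at most $N(d_j-1)-2$, and we take $\dot b_j=aq_j$. Adding complex conjugates, we see that $\Psi^*$ identifies $H^1(\overline\cO_b,\QQ)$ with $(H^1(X_b,\QQ)\otimes\h_\QQ)^W=H_b^*$.

Now use \eqref{ratsep}. The $(u_k,v_k)$ are local coordinates, so $\omega$ determines the $\rho_k$. By analytic continuation, $\rho_k$ is the same function $\rho$ for all roots of one irreducible factor of $\cB$. For these roots the points $(u_k,v_k,h)$ sweep out an irreducible variety in $\CC^2\times\cI_c$. Its generic fibre over $\cI_c$ has dimension at most one by \eqref{ratsep}, and exactly one because $\dim\cO_b=d$. So it is a hypersurface, with an irreducible equation $\Phi=0$.

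Let $C_b$ be the disjoint union, over the factors of $\cB$, of the smooth compact models of these fibres. The points $(u_k,v_k)$ define a dominant generically finite map
$$\overline\cO_b\dashrightarrow\prod_t\Sym^{n_t}C_{b,t},\qquad n_t\geqslant1,\quad\sum n_t=d,$$
where the $C_{b,t}$ are the components of $C_b$. Hence $H^1(C_b,\QQ)$ embeds in $H^1(\overline\cO_b,\QQ)$. Contracting \eqref{ratsep} with a lift of $\dot b$ gives
$$\theta_{\dot b}=\sum_k\eta(u_k,v_k),\qquad \eta=-\rho\,\dot\Phi\,\frac{du}{\Phi_v}=\rho\,\dot\Phi\,\frac{dv}{\Phi_u},$$
where $\eta$ is a meromorphic form on $C_b$. If $\theta_{\dot b}$ is holomorphic, so is $\eta$. Therefore the embedding is onto.

The resulting isomorphism $H^1(C_b,\QQ)\cong H_b^*$ is induced by maps that are algebraic in $b$. It is thus an isomorphism of local systems over a Zariski open set. The lemma is proven.

\medskip\noindent\textbf{(iii) Monodromy.} Choose a base point in $U\cap\cI_c$ near the point $b_*$ of Proposition~\ref{P:nodes}. Let $\Gamma$ and $\Gamma_c$ be the monodromy groups of $H$ over $U$ and over $U\cap\cI_c$. We fix the sign of intersection numbers so that the Picard-Lefschetz formula reads $\gamma\mapsto\gamma+(\gamma\cdot\delta)\delta$. For $\sigma\in H$ and a root $\alpha$ put
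$$T_{\sigma,\alpha}(\gamma)=\gamma+\frac{2}{(\alpha,\alpha)}\langle\gamma,\sigma\rangle\,\sigma.$$
Direct calculation gives
\begin{gather}
\Tr\bigl[(T_{\sigma,\alpha}-1)(T_{\sigma',\alpha'}-1)\bigr]=-\frac{4\langle\sigma,\sigma'\rangle^2}{(\alpha,\alpha)(\alpha',\alpha')},\label{trace}\\
T_{\sigma,\alpha}T_{\sigma',\alpha}\,\sigma=\pm\sigma'\qquad\text{if}\quad\langle\sigma,\sigma'\rangle=\pm\tfrac12(\alpha,\alpha).\label{braid}
\end{gather}

\begin{VanLemma}
For $N\geqslant2$ and generic $c$ there are pairwise orthogonal classes $\sigma_1,\dots,\sigma_d\in H$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] The monodromy around $\tau_i=0$ is $T_i=T_{\sigma_i,\alpha_i}$.
\item[\textup{(b)}] The linear relations among the $\sigma_i$ are exactly $\sum_i(y,\alpha_i^\vee)\sigma_i=0$, $y\in\h_\QQ$.
\item[\textup{(c)}] Let $J$ be a pair $\{i,j\}$ with $\alpha_i=\alpha_j$ or, for simply laced $\g$, a triple $\{i,j,k\}$ with $\alpha_i+\alpha_j=\alpha_k$. There is a class $\sigma_J$ such that $T_J=T_{\sigma_J,\alpha_i}$ lies in $\Gamma$ and
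$$\langle\sigma_J,\sigma_l\rangle=\pm\tfrac12(\alpha_i,\alpha_i)\ \text{ for }l\in J,\qquad\langle\sigma_J,\sigma_l\rangle=0\ \text{ for }l\notin J.$$
\item[\textup{(d)}] The group $\Gamma_c$ contains all $\Gamma$-conjugates of the $T_i$ and $T_J$.
\end{enumerate}
\end{VanLemma}

\noindent\emph{Proof of the lemma.} (a) Suppose $X_b$ acquires a $W$-orbit of nodes, one of them at a generic point of the wall $(\alpha,x)=0$, with vanishing cycle $\delta$. The reflection $s_\alpha$ sends $\delta$ to $-\delta$. Hence in $H$
$$\delta\otimes y=(y,\alpha^\vee)\,\sigma,\qquad\text{where}\quad\sigma=\tfrac12\,\delta\otimes\alpha.$$
The monodromy $\gamma\mapsto\gamma+\frac12\sum_{s\in W}(\gamma\cdot s\delta)\,s\delta$ of $H_1(X_b)$ therefore induces $T_{\sigma,\alpha}$ on $H$. Apply this to the cycle $\delta_i$ which lifts a small positive circle around $\ell_i$ to the sheet close to $x_*$. The resulting classes $\sigma_i$ are orthogonal because the circles are disjoint.

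(b) The curves $s\delta_i$ cut $X_b$ into annuli and $|W|$ spheres with holes. So the relations among them in homology are generated by the $W$-translates of $\delta_i+s_{\alpha_i}\delta_i$ and of $\sum_i\delta_i$. Tensoring with $\h_\QQ$ and taking coinvariants is an exact operation, and it gives (b).

(c) First we move the marked zeros $\ell_l$, $l\in J$, close together. If they are placed at given distinct points, they impose independent linear conditions on $x_*$, because $N\geqslant2$. So the simple polynomials with such marked zeros form a connected variety. Along a path in it the $\tau_l$ have independent differentials on $\cI$, by the calculation in Proposition~\ref{P:nodes} with $a=1$. Hence the path can be pushed into $U$, and it carries each $\sigma_l$ to the class of the continued zero.

We may therefore take $x_*$ close to an $\h$-valued polynomial $x^\circ\in\cM$ for which the marked zeros, and no others, have merged at one point $\lambda_0$. The stabilizer of $x^\circ(\lambda_0)$ in $W$ is the symmetric group $S_n$, $n=|J|$. Write its roots as $\varepsilon_p-\varepsilon_q$ with $\sum\varepsilon_p=0$, and put $\alpha=\alpha_i$.

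For $b$ near $b^\circ=I(x^\circ)$, the part of $X_b$ over a small disc around $\lambda_0$ consists of disjoint translates of an $S_n$-cover $\widetilde S$. The quotient $S=\widetilde S/S_{n-1}$ is the plane curve $\prod_p\bigl(y-(\varepsilon_p,x)\bigr)=0$ in the variables $(\lambda,y)$. For a cycle $\gamma$ on $S$ with preimage $\widetilde\gamma$, put $[\gamma]=\widetilde\gamma\otimes\varepsilon_1/(n-1)!\in H$. We have $(\varepsilon_p,\varepsilon_q)=\frac12(\alpha,\alpha)(\delta_{pq}-1/n)$. Also $\sum_{s\in S_n}s\widetilde\gamma$ is homologous to zero, since it is pulled back from the disc. Therefore
\begin{equation}\label{local}
\langle[\gamma],[\gamma']\rangle=\tfrac12(\alpha,\alpha)\,\gamma\cdot\gamma'.
\end{equation}
Suppose $\gamma$ vanishes at a node of $S$ where exactly two sheets meet. Then $\widetilde\gamma=\sum_{s\in S_{n-1}}s\delta$, where $\delta$ is a vanishing cycle for the root $\varepsilon_1-\varepsilon_2$. So $[\gamma]=\delta\otimes\varepsilon_1$ is the class $\sigma$ of part (a).

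At $b^\circ$ the curve $S$ has a tacnode if $n=2$, and an ordinary triple point if $n=3$. Each $b_j$ has at least four free coefficients, so the 3-jet of $b$ at $\lambda_0$ is arbitrary. Hence the curves $S$ form a versal deformation of this singularity. Up to scaling, the miniversal deformation contains only one curve with $n$ nodes. In suitable coordinates it is
$$y^2=(\lambda^2-1)^2\qquad\text{or}\qquad uv(1-u-v)=0.$$
The point $b_*$ corresponds to this curve. Its real picture has one bounded region, with the $n$ nodes as corners. Adding a real constant of suitable sign to the equation smooths the nodes, and then shrinks an oval inside the region to a point. This oval $\gamma$ meets the vanishing cycle of each node once \cite[Sect.~4]{AGV}.

Lift this path to $\cI$. It ends on the hypersurface where $S$ is singular. Perturb it so that it runs in $U$ and ends at a generic point of that hypersurface. At such a point $S$ has a node where exactly two sheets meet, since anything worse is one more condition on the jet of $b$. Moreover, $D_b$ has no other multiple zero there. Indeed, a multiple zero at a given point imposes two conditions on the 1-jet of $b$, and the 1-jets at two points are independent. So two multiple zeros occur only in codimension two.

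By part (a), the loop along this path and around the hypersurface has monodromy $T_{[\gamma],\alpha}$. Put $\sigma_J=[\gamma]$. The pairings for $l\in J$ follow from \eqref{local}. The others vanish because the supports are disjoint.

(d) A morphism of complex varieties is a topological fibre bundle over a dense Zariski open subset of the base \cite{Verdier}. Applied to $U\to\cI/\cQ$, this shows that $\Gamma_c$ is normal in $\Gamma$ for generic $c$. It contains the $T_i$ by Proposition~\ref{P:nodes}, and $T_J$ is conjugate to $T_i$ in $\Gamma$ by \eqref{braid}. The lemma is proven.

\medskip
From now on assume that $\cO$ has a rational separation. Since $\pi_1(U')\to\pi_1(U\cap\cI_c)$ is onto, the Homology lemma gives a $\Gamma_c$-invariant lattice $H_\ZZ=H_1(C_b,\ZZ)$ in $H$. It carries the intersection form $\gamma\cdot\gamma'$ of $C_b$, which is invariant and unimodular.

\medskip\noindent\textbf{(iv) Types $B$, $C$, $F$, $G$, of rank at least two.} An isometry $T$ of $H_\ZZ$ with $T-1$ of rank one has the form $\gamma\mapsto\gamma+k(\gamma\cdot e)e$. Here $e$ is primitive, and $k\in\ZZ$ by unimodularity. For two such maps
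$$\Tr\bigl[(T-1)(T'-1)\bigr]=-kk'(e\cdot e')^2.$$
Every index $i$ belongs to a pair $J$ as in (c), and the trace \eqref{trace} for $T_i$, $T_J$ equals $-1$. By (d), it follows that $k=\pm1$ for every $\Gamma$-conjugate of every $T_i$. So for any two such conjugates the trace is a square up to sign.

If $\alpha$ is long and $\alpha'$ is short, then $(\alpha,\alpha)(\alpha',\alpha')$ is $2$ or $3$ times a rational square. Then \eqref{trace} is a square up to sign only if $\langle\sigma,\sigma'\rangle=0$. Let $H_{\rm l}$ and $H_{\rm s}$ be spanned by the $\Gamma$-orbits of the $\sigma_i$ with $\alpha_i$ long and short, respectively. We have shown that $H_{\rm l}\perp H_{\rm s}$.

On the other hand, $H_0=H_{\rm l}\cap H_{\rm s}$ is not zero. By (b) it contains $\sum_{\alpha_i\ \rm long}(y,\alpha_i^\vee)\sigma_i$. Again by (b), this vector is nonzero for $y\neq0$, because the roots of each length span $\h$.

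By Deligne's theorem \cite[4.2.6]{Deligne}, the monodromy of a smooth projective family over a smooth algebraic variety is semisimple. So $H=H_0\oplus H'$ with $H'$ invariant under $\Gamma$. Let $\sigma$ be one of the spanning vectors of $H_{\rm l}$, and $T$ the corresponding transvection. It fixes $H_0\subset H_{\rm s}$ pointwise, so $\QQ\sigma=(T-1)H\subset H'$. Thus $H_0\subset H_{\rm l}\subset H'$, a contradiction.

\medskip\noindent\textbf{(v) Types $D_r$, $r\geqslant4$, and $E$.} Consider the lattice and the map
$$V=\Bigl\{z\in\ZZ^d:\ \sum_iz_i\alpha_i=0\Bigr\},\qquad z(\gamma)=\bigl(\langle\gamma,\sigma_i\rangle\bigr)_{i=1}^d.$$
By (b), $z(H)\subset V\otimes\QQ$. Hence for a triple $J$ as in (c) we have $z(\sigma_J)=\pm(e_i+e_j-e_k)$, where the $e_l$ are the basis vectors of $\ZZ^d$. These vectors generate $V$. Indeed, modulo them $e_l$ depends only on $\alpha_l$, and induction on height reduces it to a combination of $r$ vectors belonging to the simple roots.

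Any two indices are joined by a chain of triples. So by \eqref{braid} and (d), all $\sigma_i$ and $\sigma_J$ lie in one $\Gamma_c$-orbit up to sign. Rescale the embedding of $H_\ZZ$ in $H$ so that $\langle H_\ZZ,\sigma_1\rangle=\ZZ$. Then each $\sigma$ in this orbit satisfies $\langle H_\ZZ,\sigma\rangle=\ZZ$. It also lies in $H_\ZZ$, because its transvection $T$ gives $(T-1)H_\ZZ=\ZZ\sigma$. We conclude that
$$z(H_\ZZ)=V.$$

Take positive integers $n_i$ and an arc $\tau_i=c_is^{n_i}$. For generic constants $c_i$ it lies in $U'$ for small $s\neq0$. Its monodromy is $T=\prod T_i^{n_i}$. By semistable reduction for the curves $C_b$ and the Picard-Lefschetz formula \cite[Ch.~X]{ACG}, some power of $T$ has the form
$$T^M\gamma=\gamma+\sum_em_e(\gamma\cdot\gamma_e)\gamma_e,\qquad m_e>0.$$
Here $e$ runs over the edges of the dual graph of the limit curve, and $\gamma\mapsto(\gamma\cdot\gamma_e)_e$ maps $H_\ZZ$ onto the cycle lattice of this graph.

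Since $T_i$ preserves the intersection form, $\gamma\cdot\sigma_i=\kappa_i\langle\gamma,\sigma_i\rangle$ with $\kappa_i\in\QQ\setminus\{0\}$. Computing $\gamma\cdot T^M\gamma$ in two ways gives
$$M\sum_in_i\kappa_i\,z_i(\gamma)^2=\sum_em_e(\gamma\cdot\gamma_e)^2.$$
The $n_i$ are arbitrary, so all $\kappa_i>0$. Passing to the quotient by the radical of this quadratic form, we obtain the following statement. \emph{For all positive rational $t_i$, the lattice $V$ with the norm $\sum t_iz_i^2$ is isometric to the cycle lattice of a graph with positive edge weights.}

We show that this is false. For $z\in V/2V$ let $\phi(z)$ be the least norm of a representative. In a cycle lattice, the edges on which $z$ is odd form a union of edge-disjoint cycles. Orienting them gives a shortest representative, so
$$\phi(z)=\tfrac12\sum_em_e\bigl(1-(-1)^{z_e}\bigr).$$
By orthogonality of characters, every nontrivial character $\chi$ of a subgroup $A\subset V/2V$ then satisfies
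\begin{equation}\label{conorm}
\sum_{z\in A}\chi(z)\phi(z)\leqslant0.
\end{equation}

The Dynkin diagram of $\g$ has a node $\beta_0$ with three neighbours $\beta_1,\beta_2,\beta_3$. Choose one index $i$ for each of the roots
$$\beta_0,\ \ \beta_0+\beta_1,\ \ \beta_0+\beta_2,\ \ \beta_0+\beta_3;\qquad\beta_1,\ \ \beta_2,\ \ \beta_3,\ \ 2\beta_0+\beta_1+\beta_2+\beta_3.$$
Put $t_i=1$ on the first four indices, $t_i=\epsilon$ on the last four, and $t_i=5$ on all the others. Let $V_0\subset V$ consist of the vectors supported on the eight chosen indices. It is a primitive sublattice, so $A=V_0/2V_0$ embeds in $V/2V$. The first four coordinates identify $V_0$ with
$$\{z\in\ZZ^4:\ z_1+z_2+z_3+z_4\text{ is even}\}.$$

For the norm $z_1^2+\dots+z_4^2$, the group $A$ has twelve classes of least norm $2$, represented by $e_p\pm e_q$ with $p<q$. It has three classes of least norm $4$, represented by $(2,0,0,0)$ and $(1,1,1,\pm1)$. Vectors outside $V_0$ have norm at least $5$, so $\phi$ tends to these values as $\epsilon\to0$.

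The character $\chi(z)=(-1)^{z_1+z_2}$ equals $1$ on four of the twelve classes and on all of the last three. Hence the sum in \eqref{conorm} tends to $2(4-8)+4\cdot3=4>0$. This contradiction completes the proof of Theorem~\ref{T2}.
\end{proof}

\section{Conclusion and discussion}
On a generic orbit in any simple loop algebra, the Lax matrix is obtained from the normal form $K_b$ by solving the linear problem \eqref{linear} at $d$ points of the spectral curve. These points are variables of separation for all the brackets \eqref{bracket}. For $\mathfrak{sl}(n)$ the correspondence can be made one-to-one, which accounts for the rational formulas of \cite{Bern,Gekhtman}.

For the other algebras and $N\geqslant2$, no choice of curves gives rational formulas. If there are two root lengths, the monodromy preserves no unimodular symplectic lattice. If the Dynkin diagram has a branch node, the Liouville tori degenerate in a way that Jacobians cannot.

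Theorem~\ref{T2} does not cover $N=1$, special orbits or quadratic brackets. Nor does it exclude functions $\cA$ and $\cB$ whose coefficients involve algebraic functions of the Hamiltonians. The least possible number of branches of a separation is not determined here.

\end{document}
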